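\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\bn}{\mathbf n}
\newcommand{\bmm}{\mathbf m}
\newcommand{\bc}{\mathbf c}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\title{Sobolev $W^m_1$- and $BV^m$-spaces on arbitrary subsets of $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $S\subset\R^n$ be an arbitrary set and let $m\ge2$. Denote by $BV^m(\R^n)$ the space of integrable functions whose derivatives of order $m$ are finite measures. If $d\in[0,n]$ and $d>n-m$, these functions have traces on $S$, defined $\mathcal H^d$-almost everywhere. We prove that the trace operator has a linear right inverse whose norm is bounded in terms of $m$ and $n$ alone. In particular, traces of $W^m_1(\R^n)$ extend linearly to $BV^m(\R^n)$. For $m>n$ this carries the extension theorem of Fefferman, Israel and Luli from $p>n$ to the endpoint $p=1$. For $m<n$ we show that the bound on $d$ is sharp. No thickness or regularity of $S$ is assumed.

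\section{Introduction}

Whitney \cite{W} asked which functions on a subset of $\R^n$ are restrictions of smooth functions. A central part of his problem is whether an almost optimal extension can be chosen to depend linearly on the data. For $C^m(\R^n)$ Fefferman \cite{F1,F2} proved that this is always possible. Fefferman, Israel and Luli \cite{FIL} did the same for $W^m_p(\R^n)$ with $p>n$. For smaller $p$ the trace may be defined only outside an exceptional set. Tyulenev and Vodop'yanov \cite{TV} formulated the question in this range, for $m=1$, in terms of Hausdorff measures (their Problem~B). For general $m$ it reads as follows.

\textbf{Linear Extension Problem.} \textit{Let $d>n-mp$ and $S\subset\R^n$. Identify functions on $S$ that agree $\mathcal H^d$-almost everywhere. Can the traces on $S$ of functions with $m$ derivatives in $L_p$ be extended by a bounded linear operator?}

We answer this question at the endpoint $p=1$, for all $m\ge2$, all $n$ and all sets, when the top derivatives of the extension are allowed to be measures.

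\subsection{Main results}

We equip $BV^m=BV^m(\R^n)$ with the norm
\[
\|F|BV^m\|:=\|F|L_1\|+\sum_{|\alpha|=m}|\partial^\alpha F|(\R^n).
\]
It contains $W^m_1(\R^n)$ as a closed subspace. Let $d\in[0,n]$. We call $f:S\to\R$ the \textit{$d$-trace} of $F$, and write $f=\Tr|_SF$, if
\[
\lim_{r\to0}\fint_{B(x,r)}|F(y)-f(x)|\,dy=0\quad\text{for $\mathcal H^d$-a.e. }x\in S.
\]
The $d$-traces, modulo equality $\mathcal H^d$-a.e., form the spaces $BV^m|_S$ and $W^m_1|_S$, which carry the quotient norms. If $d>n-m$, every $F\in BV^m$ has a $d$-trace (Lemma \ref{fine}).

\begin{Th}\label{main}
Let $m\ge2$, $d\in[0,n]$ and $d>n-m$. For every $S\subset\R^n$ there is a linear operator $\Ext:BV^m|_S\to BV^m$ such that
\[
\Tr|_S\circ\Ext=\operatorname{Id},\qquad \|\Ext\|\le C(m,n).
\]
In particular, $\Ext$ is a bounded linear extension operator from $W^m_1|_S$ to $BV^m$.
\end{Th}

We deduce this from an approximation theorem in which neither $S$ nor $d$ appears. Throughout the paper $Y$ is $\R^J$ with the norm $|y|=\sum|y_i|$, and $Z$ is a linear subspace of $Y$. The $BV^m$-norm of a $Y$-valued function is the sum of the norms of its components.

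\begin{Th}\label{approx}
Let $m\ge2$. For every $F\in BV^m(\R^n;Y)$ there is $G\in BV^m(\R^n;Z)$ such that
\[
\|G|BV^m\|\le C\|F|BV^m\|,\qquad |F(x)-G(x)|\le C\dist(F(x),Z)\quad\text{a.e.}
\]
The constant $C$ depends only on $m$ and $n$, and not on $J$ or $Z$.
\end{Th}

\begin{Remark}
The operator $\Ext$ is obtained by a compactness argument, and we do not claim that it maps $W^m_1|_S$ into $W^m_1$. We give no intrinsic formula for the trace norm. The proof does not cover $m=1$.
\end{Remark}

\subsection{The limiting dimension}

Without the condition $d>n-m$, only a finite-dimensional version of Theorem \ref{main} holds in general.

\begin{Th}\label{limit}
Let $m\ge2$.

{\rm(1)} For all $d\in[0,n]$ and $S\subset\R^n$, every finite-dimensional subspace of $BV^m|_S$ admits a linear extension operator into $BV^m$ of norm at most $C(m,n)$.

{\rm(2)} If $m<n$, $d=n-m$ and $S=\R^d\times\{0\}$, there is no bounded linear extension operator from $W^m_1|_S$ to $BV^m$.
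\end{Th}

Part (2) is an instance of the phenomenon found by Peetre \cite{P} and by Burenkov and Gol'dman \cite{BG}. We include a short proof.

\subsection{Overview of previously known results}

For $p>n$, linear extension from arbitrary sets is due to Shvartsman \cite{Sh} for $m=1$, to Israel \cite{I} for $m=n=2$, and to Fefferman, Israel and Luli \cite{FIL} in general.

For $1<p\le n$, Rychkov \cite{R} and Tyulenev and Vodop'yanov \cite{TV} treated $d$-thick sets. Tyulenev \cite{T1} removed the thickness assumption for $m=1$, at the cost of an arbitrarily small loss in $p$. Recently Yang, Yuan and Zhao \cite{YYZ} settled the case $m=n=2$, $1<p<2$ for all sets. They use an extension theorem on trees, which Jiang and Luli \cite{JL} proved independently.

For $p=1$, linear operators are known under geometric hypotheses. These include Lipschitz and $(\e,\delta)$-domains \cite{St,J}, hyperplanes when $m\ge2$ \cite{U,MR}, and bounded simply connected planar $W^1_1$-extension domains \cite{KRZ}. Weighted first-order traces on regular sets are studied in \cite{T2}. The methods available for general sets rely on maximal or Hardy inequalities that fail at $p=1$, and so does the linearization theorem for extension domains in \cite{HKT}.

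Several earlier ideas enter our proof. The induction in Section 3.1 is modelled on Fefferman's induction over labels \cite{F1} and on its coordinate-free form \cite{CFIK}. Lemma \ref{spike} is in the spirit of the estimates of Cohen, Dahmen, Daubechies and DeVore \cite{CDDD}. Section 4.3 combines the one-sided averaging behind Uspenskii's theorem \cite{U,MR} with cone splitting, as in \cite{CN}. The passage from vector-valued estimates to linear operators is a standard separation argument; compare \cite{Pi}.

\subsection{Plan of the paper}

Section 2 fixes notation and collects elementary facts. Section 3 contains our two tools: a lifting theorem for sequences of smooth functions and three inequalities on lines. Theorems \ref{approx} and \ref{main} are proved in Section 4, and Theorem \ref{limit} in Section 5. Section 6 lists some special cases.

\section{Preliminaries}

We fix $m\ge2$ and put $N:=m+2$. Let $q:Y\to E:=Y/Z$ be the quotient map, so that $|qy|=\dist(y,Z)$. The constants $C,c>0$, and those implicit in $\approx$ and $O(\cdot)$, never depend on $Y$ or $Z$. Balls are open and Euclidean. We write $|\nabla^jF|=\sum_{|\alpha|=j}|\partial^\alpha F|$ and $\ell_k=2^{-k}$. The mesh of dyadic cubes of side $\ell_k$ is denoted by $\mathcal Q_k$.

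\subsection{Sequences and weights}

A \textit{point} is a pair $z=(x,k)$ with $x\in\R^n$ and $k\in\mathbb N_0$. We call $k$ its \textit{time}. When $z$ is fixed we write $\ell=\ell_k$. A point $(x',k')$ is \textit{$A$-close} to $z$ if $|k-k'|\le A$ and $|x-x'|\le A\ell$. For a smooth scalar or vector function $f$ put
\[
|f|_{z,j}:=\ell^j\sum_{|\alpha|=j}\frac{|\partial^\alpha f(x)|}{\alpha!},\qquad |f|_z:=\sum_{j=0}^N|f|_{z,j}.
\]
The seminorm $|\cdot|_z$ is submultiplicative and does not increase with $k$.

A \textit{sequence} is a family $f=(f_k)_{k\ge0}$ of smooth functions on $\R^n$, with $f_k:=0$ for $k<0$. We set $\Delta f_k:=f_k-f_{k-1}$, $|f|_z:=|f_k|_z$ and $|f|_{z,j}:=|f_k|_{z,j}$.

\begin{Def}
For a function $s\ge0$ of the point $z$ put
\[
\|s\|_*:=\sum_{k\ge0}\ell_k^{n-m}\sum_{Q\in\mathcal Q_k}\sup_{x\in Q}s(x,k).
\]
We call $s$ \textit{summable} if $\|s\|_*\le C$, and \textit{summable on a set} if its restriction to that set is summable.
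\end{Def}

The supremum of a summable function over $A$-close points is summable for each fixed $A$. If $|\Delta f|_z$ is summable, then $\int|\nabla^mf_K|\le C$ for all $K$.

\begin{Def}
A \textit{weight} is a function $\sigma(z)>0$ such that $\sigma(y,k)\le2^{n+1}\sigma(x,k)$ for $|x-y|\le\ell_k$ and
\[
2^{1-N}\sigma(x,k)\le\sigma(x,k+1)\le2^{n+1}\sigma(x,k).
\]
\end{Def}

\begin{Lm}\label{weight}
Every summable function $s$ is majorized by a summable weight.
\end{Lm}

\textbf{Proof.} We may assume $s\not\equiv0$. Let $w_j=2^{(n+1)j}$ for $j\le0$ and $w_j=2^{-(m+1)j}$ for $j\ge0$. For $Q\in\mathcal Q_i$ the function
\[
\sigma_Q(x,k):=w_{k-i}\bigl(1+\dist(x,Q)/\max\{\ell_i,\ell_k\}\bigr)^{-n-1}
\]
is a weight. It equals $1$ on $Q\times\{i\}$, and $\|\sigma_Q\|_*\le C\ell_i^{n-m}$. Take the sum of all $\sigma_Q\sup_Qs(\cdot,i)$. \qed

\subsection{Smoothing and clocks}

Let $\theta=\theta(m,n)>0$ be small. Choose a smooth partition of unity $\{\phi_\xi\}$, indexed by a lattice and scaled with $k$, such that $\operatorname{supp}\phi_\xi\subset B(\xi,\theta\ell_k)$. For any function $f$ put $[f]_k:=\sum f(\xi)\phi_\xi$. For every constant $\bc$ we have
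\begin{equation}\label{smooth}
|[f]_k-\bc|_{(x,k)}\le C\sup_{B(x,\theta\ell_k)}|f-\bc|.
\end{equation}

A \textit{clock} is a scalar sequence $D$ with $\Delta D_k\ge0$ and $|\Delta D|_z\le C$. Summing a geometric series gives $|D_k-D_i|_{(x,k),j}\le C$ for $j\ge1$ and $-1\le i\le k$. Hence, if $\chi$ is smooth and bounded together with its derivatives, then for $i<k$
\begin{equation}\label{clock}
|\chi(D_k-D_i)|_z\le C,\qquad|\chi(D_k-D_i)-\chi(D_{k-1}-D_i)|_z\le C|\Delta D|_z.
\end{equation}

The next lemma is a discrete frequency monotonicity. It says that a single degree dominates at most times.

\begin{Lm}\label{mono}
For $k$ in an interval of integers let $a_0(k),\dots,a_N(k)\ge0$ and $a(k):=\sum_ja_j(k)>0$. Suppose that $|a_j(k)-2^{-j}a_j(k-1)|\le\e_ka(k)$ for consecutive times. Then
\[
\sum_k\sum_{i<j}\frac{a_i(k)a_j(k)}{a(k)^2}\le C\Bigl(1+\sum_k\e_k\Bigr).
\]
\end{Lm}

\textbf{Proof.} Let $\mu(k)=\sum ja_j(k)/a(k)\in[0,N]$ and $p_j=a_j(k-1)/a(k-1)$. The mean of $j$ with respect to the masses $2^{-j}p_j$ equals
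\[
\mu(k-1)-\frac{\sum_{i<j}(j-i)(2^{-i}-2^{-j})p_ip_j}{\sum_j2^{-j}p_j},
\]
and it differs from $\mu(k)$ by at most $C\e_k$. Sum over $k$. \qed

\subsection{Fine properties of functions}

Fix $\varphi\in C_0^\infty(B(0,1))$ such that $\varphi*P=P$ whenever $P$ is a polynomial of degree less than $m$. Put $\varphi_k=2^{kn}\varphi(2^k\cdot)$ and $F_k=\varphi_k*F$.

\begin{Lm}\label{fine}
Let $d\in[0,n]$ and $d>n-m$. Every $F\in BV^m$ has Lebesgue points $\mathcal H^d$-a.e. If a bounded sequence $F^j\in\ker\Tr|_S$ converges to $F$ in $L_1^{\rm loc}$, then $F\in\ker\Tr|_S$.
\end{Lm}

\textbf{Proof.} Fix $0<\gamma<\min\{1,d+m-n\}$. Let $A_k(F)$ be the set of $x$ such that $\ell_i^{m-n}|\nabla^mF|(B(x,8\ell_i))>\ell_i^\gamma$ for some $i\ge k$. For a given $i$, these $x$ are covered by at most $C\|F\|\ell_i^{m-n-\gamma}$ balls of radius $\ell_i$. Hence
\[
\mathcal H^d_\infty(A_k(F))\le C_{d,\gamma}\|F\|\ell_k^{d+m-n-\gamma}.
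\]
Let $x\notin A_k(F)$ and $i>k$. The Poincar\'e inequality gives
\[
\sup_{y\in B(x,\ell_i)}|F_i-F_{i-1}|_{(y,i)}+\fint_{B(x,\ell_i)}|F-F_i|\le C\ell_i^\gamma.
\]
So $x$ is a Lebesgue point, and its value $F^*(x)$ satisfies $|F^*(x)-F_k(x)|\le C\ell_k^\gamma$.

For the second claim let $S'\subset S$ be bounded and let $t>0$. For each $k$ we have $F^j_k\to F_k$ uniformly on $S'$. Taking $k$ and then $j$ large, we see that $\{x\in S':|F^*(x)|>t\}$ lies in $A_k(F)\cup A_k(F^j)$ up to an $\mathcal H^d$-null set. So it is $\mathcal H^d$-null. \qed

\section{Main tools}

\subsection{Lifting of sequences}

Fix a weight $\sigma$ and an arbitrary function $\varrho(z)\ge0$. For a sequence $f$ let $\|f\|$ be the least $A$ such that
\[
|\Delta f|_z\le A\sigma(z),\qquad|f_k(x)|\le A\varrho(z)\qquad\text{for all }z=(x,k).
\]

\begin{Th}\label{lift}
Let $u$ be an $E$-valued sequence with $\|u\|\le1$, and let $K\in\mathbb N$. There is a $Y$-valued sequence $v$ such that $\|v\|\le C$ and $|u-qv|_z\le C\sigma(z)$ whenever $k\le K$. Here $C=C(m,n)$.
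\end{Th}

The idea is to collect polynomials $\psi$ that occur as leading terms of sequences of small norm. Multiples of these sequences are easy to lift. Subtracting them makes the remainder an approximate solution of $\psi(\partial)f=0$. If the remainder is still large, it supplies a new polynomial, and this can happen only finitely often.

If $\|f\|\le1$, the definition of a weight and Taylor's formula give
\begin{equation}\label{taylor}
|f|_{z,N}\le2\sigma(z),\qquad|f|_{z'}\le C_A(|f|_z+\sigma(z))\quad\text{if $z'$ is $A$-close to $z$}.
\end{equation}
For a nonempty family $\mathcal M$ of such sequences put
\begin{equation}\label{envelope}
r_j(z):=\sup_{f\in\mathcal M}|f|_{z,j},\qquad r:=\sigma+\sum_{j=0}^Nr_j,\qquad\kappa:=\sigma/r.
\end{equation}
By \eqref{taylor}, both $r$ and $\kappa$ take comparable values at $A$-close points. Fix $C_*=C_*(m,n)$ such that $\kappa(y,k)\le C_*\kappa(x,k)$ for $|x-y|\le6\ell_k$ and for every $\mathcal M$.

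Let $\mathcal P$ be the space of polynomials of degree less than $N$, with the norm $|P|=|P|_{(0,0)}$. Let $\Psi\subset\mathcal P$ be a finite set of homogeneous polynomials. Put
\[
\mathcal V:=\{P\in\mathcal P:\psi(\partial)P=0\text{ for all }\psi\in\Psi\},\qquad
\mathcal I:=\Bigl\{\sum_{\psi\in\Psi}h_\psi\psi:\ h_\psi\psi\in\mathcal P\Bigr\},
\]
where the $h_\psi$ are polynomials. These spaces are orthogonal complements for the Fischer product $(P(\partial)Q)(0)$, so $\mathcal P=\mathcal I\oplus\mathcal V$. The space $\mathcal V$ is invariant under translations and dilations. For vector polynomials, membership in $\mathcal V$ is understood componentwise. We write $\psi_z(y)=\psi((y-x)/\ell)$.

\begin{Def}
Let $a\le b$ be bounded functions from $\R^n$ to $\{-1,0,1,\dots\}$. Assume that $a$ is \textit{slow}, that is, $|a(x)-a(y)|\le1$ whenever $|x-y|\le8\ell_{a(x)}$. The set $\Omega=(a,b]:=\{(x,k):a(x)<k\le b(x)\}$ is a \textit{$(\Psi,\e)$-zone} if the following hold.

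(Z1) If $(x,k),(y,k)\in\Omega$ and $t=(y-x)/\ell_k$ has length at most $8$, then $|t\cdot\nabla\psi|\le\e$ for all $\psi\in\Psi$.

(Z2) There is a function $\lambda(z)\ge0$ with $\lambda(y,k)\le C_*\lambda(x,k)$ for $|x-y|\le6\ell_k$ and $\sum_{a(x)<k\le b(x)}\lambda(x,k)\le\e$ for all $x$. For all $z\in\Omega$ and $\psi\in\Psi$ there is a scalar sequence $f^{z,\psi}$ with
\[
\sigma(z)\|f^{z,\psi}\|\le\lambda(z),\qquad|f^{z,\psi}_k-\psi_z|_z\le\e.
\]
\end{Def}

We call a sequence $f$ \textit{admissible} if $\|f\|\le C$. It is \textit{small} on a set of points if $|f|_z\le C\sigma(z)$ there, and \textit{reduced} on that set if $\inf_{V\in\mathcal V}|f_k-V|_z\le C\sigma(z)$ there. In the next two lemmas the constants in the conclusions depend on $m,n,\Psi$ and on the constants in the hypotheses.

\begin{Lm}\label{reduce}
For every $\Psi$ there is $\e>0$ such that the following holds for each $(\Psi,\e)$-zone $\Omega=(a,b]$. Let $w$ be admissible and small on $\{k\le a\}$.

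{\rm(1)} If $w$ is $E$-valued, there is an admissible $Y$-valued $g$, small on $\{k\le a\}$, such that $w-qg$ is reduced on $\Omega$.

{\rm(2)} Suppose that $w$ is $Y$-valued and that $qw$ is reduced on $\{k\le b'\}$ for some function $b'$. Then there is an admissible $Y$-valued $g$, small on $\{k\le a\}$, such that $w-g$ is reduced on $\Omega$ and $|qg|_z=0$ on $\{k\le b'\}$.
\end{Lm}

\textbf{Proof.} Normalize $w$ so that the constants in the hypotheses equal $1$. We construct $g$, with values in the same space as $w$, as a sum of atoms with polynomial coefficients. The bounds for $g$ use only the norms of these coefficients. In case (1) we may therefore lift the coefficients to $Y$ at the end.

\textit{Step 1. The atoms.} Fix an integer $p\ge3$. Atoms start at the times $k=0,p,2p,\dots$. Given such a $k$, let $e^-$ be $w$ minus all atoms that started earlier. Choose a maximal $\ell_k$-separated subset $\{\xi\}$ of $\Omega_k:=\{x:(x,k)\in\Omega\}$. Choose standard cut-offs $\phi_\xi\in C_0^\infty(B(\xi,3\ell_k))$ whose sum is $1$ on $\bigcup B(\xi,2\ell_k)$. Write the Taylor polynomial of $e^-_k$ of degree $N-1$ at $\xi$ as
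\begin{equation}\label{split}
\sum_{\psi\in\Psi}h_{\xi,\psi}\psi_{(\xi,k)}+V_\xi,\qquad V_\xi\in\mathcal V.
\end{equation}
In the variable $(y-\xi)/\ell_k$, the $h_{\xi,\psi}$ are obtained from the Taylor polynomial by fixed scalar linear maps that vanish on $\mathcal V$. The \textit{atom} $(\xi,k)$ is the sequence equal to $\phi_\xi\sum_\psi h_{\xi,\psi}f^{(\xi,k),\psi}$ at times $\ge k$ and to zero before. Let $e$ be $w$ minus all atoms.

In case (2) we make one change. Call $(\xi,k)$ \textit{protected} if $k\le b'(y)$ for some $y$ with $|y-\xi|\le6\ell_k$. We make all protected atoms $Z$-valued, inductively. If $(\xi,k)$ is protected, so is every earlier atom whose support contains $\xi$. Hence $qe^-_k=qw_k$ near $\xi$. By \eqref{taylor}, $qw$ is reduced at $(\xi,k)$, so $|qh_{\xi,\psi}|_{(\xi,k)}\le C\sigma(\xi,k)$. In the atom we replace $h_{\xi,\psi}$ by a $Z$-valued polynomial within this distance. This ensures that $|qg|_z=0$ on $\{k\le b'\}$.

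\textit{Step 2. The tails.} For every $y$, the sum of $\lambda(\xi,k)$ over the atoms whose support contains $y$ is at most $C\e$. Indeed, let $(\xi^*,k^*)$ be the latest of them. For any other one, $|\xi-\xi^*|\le6\ell_k$, and slowness gives $a(\xi^*)\le a(\xi)+1\le k$. If $k=a(\xi^*)$, use $\lambda(\xi,k)\le\e$. Otherwise $(\xi^*,k)\in\Omega$, and we use $\lambda(\xi,k)\le C_*\lambda(\xi^*,k)$. Only boundedly many of these atoms start at each time, so the claim follows from (Z2).

\textit{Step 3. Stability.} Put $\delta(x,k):=\inf_{V\in\mathcal V}\sup_{y\in B(x,\ell_k)}|e_k-V|_{(y,k)}$. We prove by induction on $k\in p\mathbb N_0$ that
\begin{equation}\label{stable}
|h_{\xi,\psi}|_{(\xi,k)}\le A_2\sigma(\xi,k),\qquad\delta(x,k)\le A_1\sigma(x,k)\quad(x\in\Omega_k).
\end{equation}
We choose $p,A_1,A_2,\e$ in this order, with $A_2\e\le1$. Below $C$ is independent of these numbers, and $C_p$ may depend on $p$. By Step 2, the atoms that started before a time $i$ contribute at most $CA_2\e\sigma\le C\sigma$ to $\Delta e_i$.

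Let $x\in\Omega_k$. If $k=0$, then $e_{k-p}=0$. Otherwise we claim that $\delta(x,k-p)\le A_1\sigma(x,k-p)$. This is the induction hypothesis unless $k-p\le a(x)$. In that case $w$ is small at $(x,k-p)$. An atom $(\xi,k')$ with $k'\le k-p$ that meets $B(x,\ell_{k-p})$ satisfies
\[
k'\le k-p\le a(x)\le a(\xi)+1\le k'.
\]
So $k'=k-p=a(\xi)+1$, and by slowness no earlier atom contains $\xi$ in its support. The coefficients of this atom are therefore $O(\sigma)$. The claim follows if $A_1\ge C$.

Now advance from the time $k-p$ to the time $k$, and write $\sigma=\sigma(x,k)$. There is $V\in\mathcal V$ such that for $y\in B(x,8\ell_k)$
\[
|e^-_k-V|_{(y,k)}\le C_p(A_1+1)\sigma,\qquad|e^-_k|_{(y,k),N}\le(2^{-p}A_1+C_p)\sigma.
\]
The gain in the second bound comes from $2^{-pN}\sigma(x,k-p)\le2^{-p}\sigma$. The first bound, taken at $x=\xi$, gives the first part of \eqref{stable} with $A_2=C_p'(A_1+1)$.

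Let $R=(2^{-p}A_1+C_p+1)\sigma$. By (Z2) and \eqref{taylor}, $f_k^{(\xi,k),\psi}=\psi_{(\xi,k)}+O(\e)$ on $B(\xi,3\ell_k)$, in the seminorms $|\cdot|_{(y,k)}$. Hence $e_k=\sum\phi_\xi V_\xi+O(R)$ on $B(x,\ell_k)$. For $\xi,\xi'\in B(x,4\ell_k)$ the two polynomials \eqref{split} differ by $O(R)$. By (Z1), replacing $\psi_{(\xi',k)}$ with $\psi_{(\xi,k)}$ changes the second of them by $O(A_2\e\sigma)$. Since $\mathcal I\oplus\mathcal V$ is a direct sum, $V_\xi-V_{\xi'}=O(R)$. Thus $\delta(x,k)\le CR$. This is at most $A_1\sigma$ if $p$ and then $A_1$ are large, and \eqref{stable} is proved.

By \eqref{stable} and Step 2, the sum $g$ of the atoms is admissible. The sequence $e$ is reduced on $\Omega$, because each point of $\Omega$ comes at most $p$ steps after a time covered by \eqref{stable} or after the time $a(x)$. Finally, an atom whose support contains $x$ starts no earlier than $a(x)$, so $g$ is small on $\{k\le a\}$. \qed

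\begin{Lm}\label{induct}
For every $\Psi$ there is $\e(\Psi)\in(0,1)$ with the following property. Let $\Omega=(a,b]$ be a $(\Psi,\e(\Psi))$-zone. Let $u$ be $E$-valued, admissible and small on $\{k\le a\}$. Then there is an admissible $Y$-valued $v$, small on $\{k\le a\}$, such that $u-qv$ is small on $\{k\le b\}$.
\end{Lm}

\textbf{Proof.} We use induction on $\dim\mathcal V$. By Lemma \ref{reduce}(1) we may assume that $u$ is reduced on $\Omega$. If $\mathcal V=\{0\}$, nothing remains to be proved.

Let $\psi\in\mathcal V$ be homogeneous of norm $1$. Since $\psi(\partial)\psi\ne0$, adding $\psi$ to $\Psi$ lowers $\dim\mathcal V$. Put $\e_\psi:=c\,\e(\Psi\cup\{\psi\})$ with a small $c=c(m,n)$. By compactness there is a finite set $\Xi$ of such polynomials with the property that each of them lies within $\e_\psi$ of some $\psi\in\Xi$. Take $\e(\Psi)\le\min_\Xi\e_\psi$ so small that Lemma \ref{reduce} applies and that (Z1) implies $\dist(t,L)\le1/2$, where
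\[
L:=\{t\in\R^n:t\cdot\nabla\psi=0\text{ for all }\psi\in\Psi\}.
\]

Let $\mathcal M$ consist of all scalar $f$ with $\|f\|\le1$ and $\inf_{V\in\mathcal V}|f_k-V|_z\le\sigma(z)$ on $\Omega$. Define $r_j,r,\kappa$ by \eqref{envelope}. Testing with linear functionals gives
\begin{equation}\label{dominate}
|f|_z\le Cr(z)\ \text{ at all points, if $f$ is admissible and reduced on $\Omega$.}
\end{equation}

\textit{Step 1. A partition in time.} Let $y'$ and $y''$ be the projections of $y$ onto $L$ and $L^\perp$. Let $\chi\ge0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define a clock by
\[
\Delta D_k(y):=\sum_\xi\kappa(\xi,k)\,\chi(|y'-\xi'|/\ell_k)\,\chi(|y''-\xi''|/\ell_k),
\]
where $\xi$ runs over a maximal $\ell_k$-separated subset of $\{x:a(x)+2\le k\le b(x)\}$. Then $|\Delta D|_z\le C\kappa(z)$ everywhere, and $\Delta D_k(x)\ge c\kappa(z)$ if $a(x)+2\le k\le b(x)$.

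Let $(x,k)\in\Omega$, and let $x$ lie in the support of a term of $\Delta D_i$ with $i\le k$. Slowness gives $(x,i)\in\Omega$, so $|x''-\xi''|\le\ell_i/2$ by (Z1). Thus near $x$ the function $D_k$ depends only on $y'$. The operators $\psi(\partial)$, $\psi\in\Psi$, act only in $y''$. Near $x$ they therefore commute with multiplication by any function of $D_k$.

Choose $\vartheta\in C_0^\infty(-1,1)$ with $\sum_i\vartheta(\cdot-i)=1$, and put $u^i:=\vartheta(D-i)u$ for $i\ge0$. By \eqref{clock} and \eqref{dominate}, $u^i$ is admissible. It is reduced on $\Omega$, by the commutation property and the first part of \eqref{taylor}.

Let $a_i(x)$ be the largest $k\in[a(x),b(x)]$ such that $k=a(x)$ or $D_k(x)\le i-1$. Put $b_i=a_{i+3}$. Then $u^i$ is small on $\{k\le a_i\}$, and
\begin{equation}\label{dini}
\sum_{a_i(x)<k\le b_i(x)}\kappa(x,k)\le C.
\end{equation}

\textit{Step 2. Types.} Let $\psi\in\Xi$ have degree $j$. We say that $z\in\Omega$ has \textit{type $\psi$} if $r-r_j\le\e_\psi r$ at $z$ and $|f_k/r(z)-\psi_z|_z\le2\e_\psi$ for some $f\in\mathcal M$. We claim that each interval $(a_i(x),b_i(x)]$ splits into a bounded number $B$ of intervals of two kinds: single times, and intervals of a common type $\psi$ on which $\sum\kappa\le\e_\psi$.

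Let $\e_*$ be a small multiple of $\min_\Xi\e_\psi$. By \eqref{dini}, $\kappa\le\e_*/2$ at all but boundedly many times. On the remaining intervals we apply Lemma \ref{mono}, using $|r_j(x,k)-2^{-j}r_j(x,k-1)|\le\sigma(x,k)$. It shows that at all but boundedly many times $r-r_j\le\e_*r$ for some $j$. This $j$ is the same at consecutive times of this kind, and $j<N$ by \eqref{taylor}. Subdivide further, so that $\sum\kappa\le\e_*$ on each interval.

At the first time of such an interval choose $f\in\mathcal M$ with $|f|_{z,j}\ge(1-2\e_*)r$. The Taylor term of degree $j$ of $f_k/r$ is within $\e_*$ of $\mathcal V$. Hence $|f_k/r-\psi_z|_z\le\e_\psi+C\e_*$ for some $\psi\in\Xi$. Along the interval, $2^{jk}r_j(x,k)$ and $\nabla^jf_k(x)$ change by a relative amount $O(\e_*)$. So the same $f$ and $\psi$ serve throughout, and the claim follows.

\textit{Step 3. Lifting $u^i$.} We proceed in rounds. Before a round we have a bounded function $t\ge a$ and an admissible $v$, small on $\{k\le a\}$, such that $u^i-qv$ is small on $\{k\le t\}$. Initially $t=a_i$ and $v=0$.

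Let $t'(x)$ be the least $k$ with $16\ell_k\le\inf_y(\ell_{t(y)}+|x-y|)$. Then $t'$ is bounded and slow, and $t'>t$. If $k\le t'(x)$, there is $y$ with $|x-y|\le32\ell_k$ and $k-5\le t(y)$. By \eqref{taylor}, $u^i-qv$ is small on $\{k\le t'\}$.

Each round uses one $\psi\in\Xi$. Let $t''(x)\ge t'(x)$ be maximal such that the points $(x,k)$ with $t'(x)<k\le t''(x)$ lie in $\Omega$, have type $\psi$, and satisfy $\sum\kappa\le\e_\psi$. Then $(t',t'']$ is a $(\Psi\cup\{\psi\},C\e_\psi)$-zone with $C=C(m,n)$. Indeed, (Z2) holds with $\lambda+\kappa$ in place of $\lambda$ and with $f^{z,\psi}=f/r(z)$. For (Z1), let $z$ and $(y,k)$ have type $\psi$, with $|x-y|\le8\ell$. By \eqref{taylor},
\[
|\ell^{-1}(y-x)\cdot\nabla\psi|=|\psi_z|_{(y,k),j-1}\le r_{j-1}(y,k)/r(z)+C\e_\psi\le C\e_\psi
\]
if $j\ge1$, and there is nothing to check if $j=0$. The induction hypothesis, applied to $u^i-qv$, now lets us replace $t$ by $t''$.

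During one cycle of rounds through $\Xi$, the value $t(x)$ passes at least one of the intervals of Step 2. After $B$ cycles we have an admissible $v^i$, small on $\{k\le a\}$, such that $u^i-qv^i$ is small on $\{k\le b_i\}$.

\textit{Step 4. Gluing.} The sequence $qv^i$ is reduced on $\{k\le b_i\}$. By Lemma \ref{reduce}(2) we may make $v^i$ reduced on $\Omega$ while keeping the properties obtained in Step 3. Then $|v^i|_z\le Cr(z)$ by \eqref{dominate}. Choose $\tilde\vartheta\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put
\[
v:=\sum_{i\ge0}\tilde\vartheta(D-i)v^i.
\]
Boundedly many terms contribute at each point. By \eqref{clock}, $v$ is admissible and small on $\{k\le a\}$. If $k\le b(x)$, only indices with $k\le b_i(x)$ contribute at $(x,k)$. There $qv=\sum u^i+O(\sigma)=u+O(\sigma)$. \qed

\smallskip
Theorem \ref{lift} is the case $\Psi=\emptyset$, $a=-1$, $b=K$ of Lemma \ref{induct}.

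\subsection{Inequalities on lines}

\begin{Lm}\label{line1}
Let $w\in C_0^\infty(\R)$ be scalar. Let $b(x,t)$ be the distance from $w(x)$ to the segment with ends $w(x\pm t)$. Then $\int_\R\int_0^\infty b(x,t)t^{-2}\,dt\,dx\le2\int|w'|$.
\end{Lm}

\textbf{Proof.} The number $b(x,t)$ is the measure of the set of levels $\lambda$ that separate $w(x)$ from both $w(x\pm t)$. For such $\lambda$, the point $x$ lies in a component $I$ of $\{w\ne\lambda\}$ with $|I|\le2t$. Each bounded component contributes at most $|I|\int_{|I|/2}^\infty t^{-2}dt=2$. It remains to use $\int\#\{w=\lambda\}\,d\lambda=\int|w'|$. \qed

\smallskip
Let $u\in C_0^\infty(\R;E)$ and $w=u^{(m-1)}$. Put $\bn=u/|u|$, with $\bn=0$ where $u=0$. Where $w\ne0$, define
\[
\ell_u(t):=\max_{j\le m-2}\bigl(|u^{(j)}(t)|/|w(t)|\bigr)^{1/(m-1-j)}.
\]
The following quantity measures how far $u$ is from a pure power that vanishes at $t-h$:
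\begin{multline*}
\mathcal E(t,h):=\sum_{j\le m-2}\Bigl|\frac{u^{(j)}(t)}{h^{m-1-j}}-\frac{w(t)}{(m-1-j)!}\Bigr|\\
+|w(t)|\sum_{i\ge0}2^{-i}\sup_{0\le s\le2^i}|\bn(t+sh)-\bn(t)|.
\end{multline*}
Let $\mathcal E(t)$ be its infimum over $C_0^{-1}\le|h|/\ell_u(t)\le C_0$, where $C_0=C_0(m)$ is large.

\begin{Lm}\label{line2}
With integrals taken over $\{w\ne0,\ \ell_u>0\}$, we have for all $\ell>0$
\[
\int\frac{\mathcal E(t)}{\ell_u(t)}\,dt+\frac1\ell\int_{\{\ell_u\le\ell\}}|w|\,dt\le C\int_\R|w'|.
\]
\end{Lm}

\textbf{Proof.} The integral of $|w'|/|w|$ diverges at both ends of each component of $\{w\ne0\}$. Cut these components into compact intervals $I$ with $\int_I|w'|/|w|=\gamma$, where $\gamma=\gamma(m)$ is small. Then $|w|\approx M:=\max_I|w|\le C\int_I|w'|$ on $I$. It suffices to bound the contribution of $I$ by $CM$.

Let $\ell_u$ attain its minimum $\delta$ on $I$ at $t_0$. For $t\in I$ with $h=t-t_0$ and $|h|>\delta$, Taylor's formula at $t_0$ bounds the first sum in $\mathcal E(t,h)$ by $Ce(t)$, where
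\[
e(t):=\frac{M\delta}{|h|}+\frac1{|h|}\int_{[t_0,t]}|s-t_0||w'(s)|\,ds,\qquad\int_{I\cap\{|h|>\delta\}}\frac{e(t)}{|h|}\,dt\le CM.
\]
We have $e(t)\le M(\delta/|h|+\gamma)$. So $\ell_u(t)\approx|h|$ if $|h|>\delta/\gamma$. In particular $\ell_u\ge c|t-t_0|$ on all of $I$, which bounds the second term of the lemma. The points with $|h|\le\delta/\gamma$ contribute at most $CM$ to the first term, because $\mathcal E\le CM$ and $\ell_u\ge\delta$.

Now let $|h|>\delta/\gamma$. If $t+2^ih\in I$, the estimate with $j=0$, used at $t$ and at $t+sh$, gives
\[
M\sup_{0\le s\le2^i}|\bn(t+sh)-\bn(t)|\le Ce(t)+C\int_{[t,t+2^ih]}|w'|.
\]
The integral of the right side against $dt/|h|$ is at most $C(i+1)M$. The points $t\in I$ with $t+2^ih\notin I$ have $dt/|h|$-measure at most $C(i+1)$. Multiply by $2^{-i}$ and sum. \qed

\smallskip
In the last lemma $F\in C_0^\infty(\R^n;Y)$ and $u=qF$. Fix a line in $\R^n$, parametrized by arc length $t$. On it define the measure $V=|\nabla^mF|\,dt$ and the functions
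\[
p_\ell(t):=\sum_{j\le m-2}\ell^{j+1-m}|\nabla^ju(t)|.
\]

\begin{Lm}\label{line3}
Let $\gamma>0$ be sufficiently small. Let $H_k$ be the set of $t$ such that $|\nabla^{m-1}u(t)|\le\gamma p_{\ell_k}(t)\le V([t-\ell_k,t+\ell_k])$. Then
\[
\sum_{k\in\mathbb Z}\ell_k^{-1}\int_{H_k}p_{\ell_k}\,dt\le C\gamma^{-1}V(\R).
\]
\end{Lm}

\textbf{Proof.} Consider the points $t\in\bigcup H_k$ with $p_1(t)\ne0$. There is a unique $\lambda=\lambda(t)$ such that $I_t=[t-\lambda,t+\lambda]$ satisfies $V(I_t)=\gamma p_\lambda(t)$. If $t\in H_k$, then $\lambda\le\ell_k$. Summing a geometric series, we see that it suffices to prove $\int V(I_t)\lambda(t)^{-1}dt\le CV(\R)$.

On $I_t$ we have $|\nabla^{m-1}u|\le C\gamma p_\lambda(t)$. By Taylor's formula, $p_\lambda(y)\approx p_\lambda(t)$ for $y\in I_t$. Let $I_t'$ be the middle half of $I_t$ with respect to $V$. Suppose that $y\in I'_t\cap I'_{t'}$ and $\lambda'=\lambda(t')\le\lambda/2$. One of the two parts into which $y$ cuts $I_{t'}$ lies in $I_t$, so $V(I_{t'})\le4V(I_t)$. On the other hand,
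\[
V(I_{t'})\approx\gamma p_{\lambda'}(y)\ge\gamma(\lambda/\lambda')p_\lambda(y)\approx(\lambda/\lambda')V(I_t).
\]
Hence all $t$ with $y\in I_t'$ have comparable $\lambda(t)$, and $\int_{\{t:\,y\in I'_t\}}dt/\lambda(t)\le C$. Integrate this against $dV(y)$. \qed

\section{Proof of the main results}

In Sections 4.1--4.4 we fix $F\in C_0^\infty(\R^n;Y)$ with $\|F|BV^m\|=1$. Put $u=qF$, $u_k=qF_k$ and $U=\nabla^{m-1}F$. We seek a lifting of $u$ that has bounded norm and is pointwise at most $C|u|$.

Theorem \ref{lift} would provide it if $|\Delta u|_z$ were summable. This fails when $U$ has a sharp transition along a hypersurface. We therefore lift the non-summable part of $u$ directly, and apply Theorem \ref{lift} to the rest. The small parameters $\theta,\delta,\e_0,\e,\e_1,\e_2$ are chosen in this order and depend only on $m$ and $n$.

\subsection{Oscillation estimates}

For $z=(x,k)$ let $B_z=B(x,8\ell)$. Define, also for negative $k$,
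\[
\omega(z):=\ell^{m-1}\min_{\bc}\fint_{B_z}|U-\bc|,\qquad\tau(z):=\ell^{m-1}\min_{q\bc=0}\fint_{B_z}|U-\bc|.
\]
By the Poincar\'e inequality there is a polynomial $P_z$ of degree less than $m$ such that
\begin{equation}\label{poinc}
\sum_{j<m}\ell^j\fint_{B_z}|\nabla^j(F-P_z)|\le C\omega(z),\qquad|F_i-P_z|_{(y,k)}\le C\omega(z)
\end{equation}
for $|i-k|\le1$, $i\ge0$ and $|y-x|\le6\ell$. Moreover, $\tau\approx\omega+\ell^{m-1}|\nabla^{m-1}qP_z|$. From now on we put
\[
r_j(z):=|u_k|_{z,j},\qquad r:=\sum_{j\le m-2}r_j,\qquad\nu:=r^{-2}\sum_{i<j\le m-2}r_ir_j.
\]
Then $|u_k|_z\le r+C\tau$ and, for $k\ge1$,
\begin{equation}\label{evol}
|r_j(x,k)-2^{-j}r_j(x,k-1)|\le C\omega(x,k).
\end{equation}
The function $r+\tau$ is summable on $\{k\le5\}$.

\begin{Lm}\label{spike}
There is $c_0=c_0(n)>0$ such that for every integer $L\ge1$ there is a summable $s^L$ with the following property. If $|U-\bc|\le\lambda$ on $2^LB_z$ outside a set of measure at most $c_0|2^LB_z|$, then
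\[
\fint_{B_z}|U-\bc|\le2\lambda+\ell^{1-m}s^L(z).
\]
\end{Lm}

\textbf{Proof.} Let $b(y,t)$ be the sum, over the scalar components $w$ of $U$, of the distances from $w(y)$ to the segment with ends $w(y\pm t)$. Because of our choice of the norm in $Y$,
\[
|U(y)-\bc|\le|U(y+t)-\bc|+|U(y-t)-\bc|+b(y,t).
\]
Integrating Lemma \ref{line1} over lines gives $\iint b(y,t)|t|^{-n-1}dt\,dy\le C$. Let $A=\{t:2^{L+1}\ell<|t|<2^{L+2}\ell\}$ and $y\in B_z$. If $c_0$ is small, both points $y\pm t$ avoid the exceptional set for at least half of all $t\in A$. So we may take $s^L(z)=2\ell^{m-1}\fint_{B_z}\fint_Ab$. \qed

\smallskip
By Chebyshev's inequality, $\tau(x,k)\le2c_0^{-1}2^{-L(m-1)}\tau(x,k-L)+s^L(x,k)$. Fix $L$ with $2c_0^{-1}\le2^{L/4}$, and put $s=s^L$. We iterate, and use $\tau(x,k+1)\le C\tau(x,k)$ for the last few steps. For $0\le i\le k$ this gives
\begin{equation}\label{decay}
\tau(x,k)\le C2^{-(m-\frac54)(k-i)}\tau(x,i)+\sum_{i<j\le k}2^{-(m-\frac54)(k-j)}s(x,j).
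\end{equation}

Put $\zeta:=s/(s+r+\tau)$, with $0/0=0$, and $\mathcal G:=\{\tau<\e_0r\}$. Define
\[
\beta(z):=\min\{1,\ \nu(z)+\tau(x,k-5)/r(z)\}\ \text{ on }\mathcal G,\qquad\beta:=0\ \text{ off }\mathcal G.
\]

\begin{Lm}\label{branch}
Fix $x\in\R^n$.

{\rm(1)} For every interval $I$ of times, $\sum_I\beta(x,k)\le C\bigl(1+\sum_I\zeta(x,k)\bigr)$.

{\rm(2)} If $(x,i)\in\mathcal G$, $r_0(x,i)\ge\delta r(x,i)$ and $\sum_{i<j\le k}\zeta(x,j)\le\e_0$, then $r(x,k)\ge\delta r(x,i)/2$.
\end{Lm}

\textbf{Proof.} We omit $x$ and write $\kappa=\tau/r$. Let $\kappa(i)<\e_0$, and consider the times $k\ge i$ with $\sum_{i<j\le k}\zeta(j)\le\e_0$. Suppose that $\kappa(j)\le C_1\e_0$ for $i\le j<k$. For $i<j\le k$ we then have $\tau(j)\le CC_1\e_0r(j-1)$. If $\e_0$ is small, \eqref{evol} gives $r(j)\ge2^{-(m-7/4)}r(j-1)$. It follows that $\tau(j)\le r(j)$ and $s(j)\le4\zeta(j)r(j)$. By \eqref{decay},
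\[
\kappa(k)\le C2^{-(k-i)/2}\e_0+4\sum_{i<j\le k}2^{-(k-j)/2}\zeta(j).
\]
With $C_1=C+4$ this closes the induction. It also shows that $\sum_k\kappa(k)\le C\e_0$ over these times.

Lemma \ref{mono} now gives $\sum\nu\le C$. Also $\tau(k-5)/r(k)\le C\kappa(k-5)$ for $k\ge i+5$. So $\sum\beta\le C$ over these times. We obtain (1) by splitting $I$ into at most $1+\e_0^{-1}\sum_I\zeta$ intervals and starting, in each of them, at the first time that lies in $\mathcal G$. Finally, \eqref{evol} gives first $r(k)\le2r(i)$ and then $|r_0(k)-r_0(i)|\le C\e_0r(i)$. This proves (2). \qed

\smallskip
Let $c_1=c_1(n)>0$ be small. Let $\beta_*(z)$ be the supremum of those $t\in[0,1]$ for which $\{y\in2B_z:\beta(y,k)<t\}$ lies in the $c_1\ell$-neighbourhood of an affine plane of dimension $n-2$. For $n=1$ we require this set to be empty.

\begin{Lm}\label{local}
The function $\beta_*\omega$ is summable.
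\end{Lm}

\textbf{Proof.} Apply $[\,\cdot\,]_k$ to the function $x\mapsto\sup_{B(x,\theta\ell_k)}\zeta(\cdot,k)$. We obtain a sequence $\tilde\zeta$ with
\begin{equation}\label{zeta}
\zeta(z)\le\tilde\zeta_k(x)\le1,\qquad|\tilde\zeta|_z\le C\sup_{|y-x|<\ell}\zeta(y,k).
\end{equation}
Let $U_k=\varphi_k*U$. For every $y\in B(x,2\ell)$, the integral of $|\nabla U_k|+\ell^{-1}|U-U_k|$ over $B(x,\ell)$ is at most $C\ell^{n-m}\omega(y,k)$. Since $\zeta\omega\le s$, it follows that
\begin{equation}\label{holes}
\sum_k\int|\tilde\zeta|_{(x,k)}\bigl(|\nabla U_k|+\ell_k^{-1}|U-U_k|\bigr)dx\le C.
\end{equation}

Fix $K$. Define $V_K=U$ and $V_{k-1}=(1-\tilde\zeta_k)V_k+\tilde\zeta_kU_k$ for $1\le k\le K$. Then $|U-V_k|\le\sum_{j>k}\tilde\zeta_j|U-U_j|$, so $\sum_k\ell_k^{-1}\int|U-V_k|\le C$ by \eqref{holes}. Next,
\[
|\nabla V_{k-1}|\le(1-\tilde\zeta_k)|\nabla V_k|+g_k,\qquad g_k:=\tilde\zeta_k|\nabla U_k|+|\nabla\tilde\zeta_k||U_k-V_k|,
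\]
and $\sum_k\int g_k\le C$. With $g_{K+1}=|\nabla U|$ we get $|\nabla V_i|\le\sum_{k>i}g_k\prod_{i<j<k}(1-\tilde\zeta_j)$. By Lemma \ref{branch}(1), $\sum_{i<k}\beta(\cdot,i)\prod_{i<j<k}(1-\tilde\zeta_j)\le C$ pointwise. Hence
\begin{equation}\label{locsum}
\sum_{k\le K}\int\bigl(\ell_k^{-1}|U-V_k|+\beta(\cdot,k)|\nabla V_k|\bigr)\le C.
\end{equation}

Let $k\le K$ and $0<t<\beta_*(z)$. If $c_1$ is small, the segment $[y,y']$ avoids $\{\beta(\cdot,k)<t\}$ for all pairs $y,y'\in2B_z$ outside a proportion $c_0/2$. For these pairs
\[
t|U(y)-U(y')|\le|U-V_k|(y)+|U-V_k|(y')+\int_{[y,y']}\beta|\nabla V_k|.
\]
The mean of the right side over all pairs is at most $CM$, where $M=\fint_{2B_z}(|U-V_k|+\ell\beta|\nabla V_k|)$. By Chebyshev's inequality and Fubini's theorem, Lemma \ref{spike} applies with $L=1$, $\lambda=CM/t$ and $\bc=U(y')$ for some $y'$. Thus $t\omega(z)\le C\ell^{m-1}M+s^1(z)$. Use \eqref{locsum} and let $K\to\infty$. \qed

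\subsection{Regular points and transition points}

Call $z$ \textit{regular} if $k\ge1$ and $\tau(x,k-3)<\e r(z)$. Let $\eta_k$ be the result of applying $[\,\cdot\,]_k$ to the indicator of $\{x:(x,k)\text{ is regular}\}$. Given $z$, consider the points $(x',k')$ with $|x'-x|<\ell$ and $k'\in\{k-1,k\}$. We write $z\in\mathcal R$ if one of them is regular, and $z\in\mathcal T$ if in addition one of them is not.

Off $\mathcal R$, both $\eta_k$ and $\eta_{k-1}$ vanish near $x$. Off $\mathcal T$, they equal the same constant near $x$.

Let $z\in\mathcal R$. In the mean over $B(x,60\ell)$, the function $u$ is within $C\e r(z)$ of a polynomial of degree at most $m-2$, and $\ell^{m-1}U$ is within $C\e r(z)$ of a $Z$-valued constant. So, with constants independent of $\e$,
\begin{equation}\label{reg}
r(y,i)\approx r(z),\qquad\tau(y,i)\le C\e r(z)\qquad(|y-x|\le20\ell,\ |i-k|\le1).
\end{equation}
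In particular these points lie in $\mathcal G$. If $z\in\mathcal T$ and $k>5$, the nearby non-regular point gives
\begin{equation}\label{trans}
\tau(y,k-5)\ge c\e r(z),\qquad\beta(y,k)\ge c\e\qquad(y\in2B_z).
\end{equation}
By Lemma \ref{local}, \textit{$\omega$ is summable on $\mathcal T$}. The function $r$ need not be summable on $\mathcal T$. We show next that the only obstruction comes from points near which $u$ is close to a vector times the $(m-1)$st power of an affine function.

Let $e$ range over the $2n$ signed coordinate vectors. Fix a Lipschitz partition of unity $\{\chi^e\}$ on the unit sphere such that $\chi^e(v)=0$ unless $v\cdot e\ge1/(2\sqrt n)$. Extend it homogeneously of degree zero, and set $\chi^e(0)=1/(2n)$.

\begin{Lm}\label{cone}
There are a set $\mathcal C\subset\mathcal T$ and a $Y$-valued sequence $f$ with the following properties.

{\rm(1)} The function $r$ is summable on $\mathcal T\setminus\mathcal C$. If $z\in\mathcal C$ and $|y-x|\le\ell$, then $r_0(y,k)\ge r(y,k)/2$.

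{\rm(2)} The function $r$ is summable on $\mathcal T\cap\{k=K\}$, uniformly in $K$.

{\rm(3)} On $\mathcal T$ we have $|f|_z\le Cr(z)$, and $|\Delta f|_z+|f|_{z,m}+|u_{k-1}-qf_k|_z$ is summable on $\mathcal T$.
\end{Lm}

\textbf{Proof.} We successively discard subsets of $\mathcal T$ on which $r$ is summable, starting with $\{k\le5\}$. We write $r=r(z)$.

\textit{Step 1. Points with $\tau(z)\le\e_1r$.} Let $\bc$ attain the minimum in $\tau(z)$. Apply Lemma \ref{spike} with $L=1$ at $(x,k-5)$, and use \eqref{trans}. Either $\e r\le Cs^1(x,k-5)$, or $\ell^{m-1}|U-\bc|\ge c\e r$ on a set $A$ that fills a fixed proportion of $B(x,512\ell)$. Points of the first kind can be discarded.

In the second case, \eqref{poinc} shows that half of all $x'\in B_z$ satisfy $\ell^{m-1}|U(x')-\bc|\le C\e_1r$ and $\ell^{m-1}p_{1024\ell}(x')\approx r$. A fixed proportion of the lines through such an $x'$ meet $A$. On each of these lines, the segment of radius $1024\ell$ about $x'$ has $V$-measure at least $c\e r\ell^{1-m}$. So $x'$ belongs to the set $H_{k-10}$ of Lemma \ref{line3}, provided that $\gamma$ is a small multiple of $\e$ and $\e_1$ is a small multiple of $\gamma$. Integrating that lemma over lines, we find that $r$ is summable on these points as well.

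\textit{Step 2. Cone points.} Now let $\tau(z)>\e_1r$. Discard the points with $\omega\ge\e_2r$. At the remaining points
\begin{equation}\label{top}
c\e_1r\le\ell^{m-1}|\nabla^{m-1}qP_z|\le C\e r.
\end{equation}
Constants may now depend on $\e_1$, but not on $\e_2$. Let $X$ be a subset of $B(x,\theta\ell)$, of at least half its measure, on which $\sum_{j<m}\ell^j|\nabla^j(F-P_z)|\le C\omega$. For $x'\in X$ let $\Sigma(x')$ be the set of unit vectors $v$ with
\[
|\partial_v^{m-1}u(x')|\ge c_2|\nabla^{m-1}u(x')|,\qquad\sum_{j\le m-2}\ell^j|\partial_v^ju(x')|\ge c_2r.
\]
For small $c_2=c_2(m,n)$ this set covers half of the sphere. To see this, apply norming functionals and the sublevel estimate for scalar polynomials.

On the line through $x'$ in a direction $v\in\Sigma(x')$ we have $\ell_u(x')\approx\ell$ and $|w(x')|\approx\ell^{1-m}r$, in the notation of Lemma \ref{line2}. Integrating the second term of that lemma over lines proves (2). Each pair $(x',v)$ occurs for boundedly many $k$. So the first term of that lemma, together with (2), shows that
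\[
\omega'(z):=\omega(z)+2^{-k}r+\ell^{m-1}\fint_X\int_{\Sigma(x')}\mathcal E(x',v)\,dv\,dx'
\]
is summable. Discard the points with $\omega'\ge\e_2r$. The remaining points form $\mathcal C$.

Fix $z\in\mathcal C$, and choose $x'\in X$ at which the inner integral does not exceed its mean. Put $\mathcal E_v=\ell^{m-1}\mathcal E(x',v)+2^{-k}r$, so that $\int_\Sigma\mathcal E_v\,dv\le C\omega'$. For $v\in\Sigma$ choose an almost minimizing $h_v$, with $|h_v|\approx\ell$. Then
\[
\partial_v^ju(x')=\frac{(m-1)!}{(m-1-j)!}\,h_v^{-j}u(x')+O(\ell^{-j}\mathcal E_v),\qquad j\le m-1.
\]
In particular $|u(x')|\approx r$. Let $y^*$ be a norming functional for $u(x')$. Put
\[
a:=\frac{\nabla(y^*u)(x')}{(m-1)|u(x')|},\qquad Q(y):=u(x')\bigl(1+a\cdot(y-x')\bigr)^{m-1}.
\]
The case $j=1$ gives $\ell|h_v^{-1}-a\cdot v|\le C\mathcal E_v/r$. Hence $\ell^j|\partial_v^j(u-Q)(x')|\le C\mathcal E_v$ for $j<m$. We integrate over $\Sigma$ and use the equivalence of norms on polynomials in $v$. This yields $\ell^j|\nabla^j(u-Q)(x')|\le C\omega'$, and therefore
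\begin{equation}\label{model}
\fint_{B_z}|u-Q|\le C\omega'.
\end{equation}
By \eqref{top} we have $c\le|a|\ell\le C(m,n)\e^{1/(m-1)}$. So $|Q|$ is a polynomial on $B_z$, and the second claim in (1) holds.

Let $\Sigma^+=\{v:a\cdot v\ge|a|/(4\sqrt n)\}$. If $c_2$ was chosen small enough, then $\Sigma^+\subset\Sigma$. For $v\in\Sigma^+$ we have $h_v>0$ unless $\mathcal E_v\ge cr$. So the second part of $\mathcal E$ gives, for $\bn=u/|u|$,
\begin{equation}\label{rays}
\sum_{i\le k}2^{i-k}\int_{\Sigma^+}\sup_{0\le t\le3\ell_i}|\bn(x'+tv)-\bn(x')|\,dv\le C\omega'/r.
\end{equation}

\textit{Step 3. Lifting the direction of $u$.} Let $\Lambda:E\to Y$ be a Borel right inverse of $q$ that preserves norms. Fix a signed coordinate vector $e$. Denote by $\langle\cdot\rangle_k(y)$ the average over $y_1\in B(y+\ell_ke,\theta\ell_k)$ and $y_2\in B(y+\ell_{k-1}e,\theta\ell_{k-1})$, taken with rescalings of a fixed smooth probability density. Put $\pi_k:=\frac12\langle|\bn(y_1)-\bn(y_2)|\rangle_k\in[0,1]$. Define $\bmm^e_0:=\langle\Lambda\bn(y_1)\rangle_0$ and
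\[
\bmm^e_k:=(1-\pi_k)\Bigl(\bmm^e_{k-1}+\bigl\langle\Lambda(\bn(y_1)-\bn(y_2))\bigr\rangle_k\Bigr)+\pi_k\langle\Lambda\bn(y_1)\rangle_k.
\]
By induction, $q\bmm_k^e=\langle\bn(y_1)\rangle_k$ and $|\bmm^e_k|\le(1-\pi_k)(3+2\pi_k)+\pi_k\le3$.

For a constant vector $\bn_0$ let $o_k(y)$ be the unweighted mean of $|\bn-\bn_0|$ over the two balls. Differentiating the recursion gives $|\nabla\bmm^e_k|\le|\nabla\bmm^e_{k-1}|+Co_k/\ell_k$. Hence
\begin{equation}\label{mk}
|\Delta\bmm^e_k|+\ell_k|\nabla\bmm^e_k|+|q\bmm^e_k-\bn_0|\le C2^{-k}+C\sum_{i\le k}2^{i-k}o_i.
\end{equation}
Let $z\in\mathcal C$, $\bn_0=\bn(x')$ and $a\cdot e\ge|a|/(3\sqrt n)$. For $y\in B(x,2\theta\ell)$, all the balls in \eqref{mk} are seen from $x'$ in directions belonging to $\Sigma^+$. By \eqref{rays}, the right side of \eqref{mk} is then at most $C\omega'/r$.

\textit{Step 4. The sequence $f$.} Put $\Phi_k=\varphi_k*|u|$ and
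\[
f_k:=\Phi_k\Bigl[\sum_e\chi^e(\nabla\Phi_k)\,\bmm_k^e\Bigr]_k.
\]
On $\mathcal T$ we have $|f_k|_z+|f_{k-1}|_z+|u_{k-1}|_z\le C\fint_{B_z}|u|\le Cr$. This proves (3) on $\mathcal T\setminus\mathcal C$.

Let $z\in\mathcal C$ and $i\in\{k-1,k\}$. By \eqref{model}, $\Phi_i=|Q|+O(\omega')$ and $u_i=Q+O(\omega')$ in the seminorms $|\cdot|_{(y,k)}$, $|y-x|\le\ell$. So on $B(x,\ell)$ the direction of $\nabla\Phi_i$ is within $C\omega'/r$ of that of $a$. Put $\bmm=\sum_e\chi^e(a)\bmm^e_k(x)$. By \eqref{smooth} and Step 3,
\[
\bigl|f_i-|Q|\bmm\bigr|_z\le C\omega',\qquad|q\bmm-\bn(x')|\le C\omega'/r.
\]
Since $|Q|$ has degree less than $m$ and $|Q|\bn(x')=Q$, claim (3) follows. \qed

\subsection{One-sided averages}

Call $z\in\mathcal R$ \textit{nodal} if $r_0(z)<\delta r(z)$. Near nodal points we replace $F_k$ by an average taken on one side of the zero set of $u$.

\begin{Lm}\label{side}
There is a sequence $F^\dagger$ such that $|F^\dagger_i-P_z|_{(y,k)}\le C\omega(z)$ for all $z$ with $k\ge1$, all $i\in\{k-1,k\}$ and all $|y-x|\le\ell$. Moreover, $\sup_{|y-x|\le2\theta\ell}|\Delta F^\dagger|_{(y,k)}$ is summable on the set of nodal points $z$.
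\end{Lm}

\textbf{Proof.} For a signed coordinate vector $e$ let $F^e_k(y)$ be a smooth average of $F$ over $B(y+\ell_ke,\theta\ell_k)$. We use a signed kernel that reproduces polynomials of degree less than $m$. At each point $(y,k)$ choose $j\le m-2$ maximizing $r_j$, and let $v(y,k)=(|\partial_1^ju_k(y)|,\dots,|\partial_n^ju_k(y)|)$. Define
\[
\chi^e_k:=[\chi^e(v(\cdot,k))]_k,\qquad F^\dagger_k:=\sum_e\chi^e_kF^e_k.
\]
The first claim follows from \eqref{poinc}. Let $t>0$ be small in terms of $\theta,\delta,\e_0$. By Lemma \ref{local}, it remains to consider nodal points $z$ with $\beta_*(z)<t$. Write $r=r(z)$.

\textit{Step 1. Flatness.} There are $y_0,\dots,y_{n-1}\in2B_z$ with $\beta(y_i,k)<t$, each at distance at least $c_1\ell$ from the affine hull of the preceding ones. The points $(y_i,k)$ lie in $\mathcal G$. Since $\tau(y_0,k-5)\le Ctr$, the function $u$ is within $Ctr$ of a polynomial $P$ of degree at most $m-2$, in the mean over $B(x,100\ell)$. Since $\nu(y_i,k)<t$, the polynomial $P$ is within $Ctr$ of a polynomial homogeneous about $y_i$.

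The degree $j$ of this homogeneous polynomial does not depend on $i$: it is the largest $j$ for which $\ell^j|\nabla^jP|$ is of order $r$. Let $H$ be the term of degree $j$ of $P$ at $y_0$. Comparing the terms of degree $j-1$ at $y_i$, we find $(y_i-y_0)\cdot\nabla H=O(tr)$. Let $a$ be a unit normal to the hyperplane through the $y_i$. It follows that
\[
P=\bc\,h^j+O(tr),\qquad h(y)=a\cdot(y-y_0)/\ell,\qquad|\bc|\approx r.
\]
As $z$ is nodal, $j\ge1$ and $|h(x)|\le\theta$, provided that $\delta$ and $t$ are small.

On $B(x,4\theta\ell)$, at both times $k-1$ and $k$, the index in the definition of $v$ is therefore $j$, and $|v|\approx\ell^{-j}r$. There $\chi^e(v)=0$ unless $|a\cdot e|\ge1/(3n)$. Moreover, the oscillation of $\chi^e(v)$ over this ball and these two times is at most $C\mu$, where
\[
\mu:=r^{-1}\Bigl(\tau(z)+\sum_{j<l\le m-2}r_l(z)\Bigr).
\]

\textit{Step 2. The increment.} On $B(x,2\theta\ell)$ write
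\[
\Delta F^\dagger_k=\sum_e\chi^e_k\,\Delta F^e_k+\sum_e\Delta\chi^e_k\,(F^e_{k-1}-P_z).
\]
By \eqref{smooth}, the second sum is $O(\mu\omega(z))$. For $y\in2B_z$ we have $r_j(y,k)\approx r$ and $\mu r\le C\tau(y,k-5)+C\sum_{j<l\le m-2}r_l(y,k)$. So $\beta(y,k)\ge c\mu$. Hence $\mu\omega\le C\beta_*\omega$, which is summable.

In the first sum, $\Delta F^e_k$ annihilates polynomials of degree less than $m$. It uses only the values of $F$ in the $5\theta\ell$-neighbourhood of the segment $[x+\ell e,x+2\ell e]$. Cover this tube by boundedly many well-overlapping balls $B_{z'}$ centred in it. Here $z'=(x',k')$, and $k'$ is the least time with $16\ell_{k'}\le\theta\ell$. Chaining \eqref{poinc} gives $|\Delta F^e_k|_{(y,k)}\le C\sum\omega(z')$.

On $2B_{z'}$ we have $|h|\ge1/(4n)$. Thus at the time $k'$ we have $r_0\ge cr$, $r_j\ge cr$ and $\tau\le Ctr$ there. For small $t$ these points lie in $\mathcal G$, and $\beta\ge c$ on them. Hence $\omega(z')\le C\beta_*(z')\omega(z')$. Since $z'$ is $C$-close to $z$, the first sum is summable too. \qed

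\subsection{Proof of Theorem \ref{approx}}

\textit{Step 1. A lifting of the non-summable part.} Put
\[
W_K:=\sum_{k=1}^K\bigl(\eta_k\Delta F_k+\Delta\eta_k\,f_k\bigr).
\]
We claim that $\int|\nabla^mW_K|\le C$. Recall that $\eta_0=0$ and that $\Delta\eta_k$, $\nabla\eta_k$, $\nabla\eta_{k-1}$ vanish near $x$ unless $(x,k)\in\mathcal T$.

The first part of $W_K$ equals $\sum\Delta\eta_k(F_K-F_{k-1})$. Its derivatives of order $m$ are bounded by
\[
|\nabla^mF_K|+C\sum_{k:\,(x,k)\in\mathcal T}\Bigl(|\nabla^mF_{k-1}|+\sum_{j<m}\ell_k^{j-m}|\nabla^j(F_K-F_{k-1})|\Bigr),
\]
where $k\le K$. By \eqref{poinc}, the integral of the bracket over $B(x,\ell_k)$ is at most $C\ell_k^{n-m}\omega(x,k)$. It remains to recall that $\omega$ is summable on $\mathcal T$.

In the second part, the terms $\Delta\eta_k\nabla^mf_k$ are controlled by Lemma \ref{cone}(3). For $\alpha\ne0$ and $|\alpha|+|\alpha'|=m$, summation by parts gives
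\[
\sum_{k\le K}\partial^\alpha\Delta\eta_k\,\partial^{\alpha'}f_k=\partial^\alpha\eta_K\,\partial^{\alpha'}f_K-\sum_{k\le K}\partial^\alpha\eta_{k-1}\,\partial^{\alpha'}\Delta f_k.
\]
These terms are controlled by Lemma \ref{cone}(2) and (3). The claim follows. By the same lemma,
\begin{equation}\label{rest}
|\Delta(\eta u-qW)|_z=|\Delta\eta_k(u_{k-1}-qf_k)|_z\quad\text{is summable}.
\end{equation}

\textit{Step 2. Pointwise domination.} We find a sequence $w$ such that $|w|_z\le Cr(z)$ and $|\Delta(W-w)|_z$ is summable. Let $w'_k:=\eta_k(F_k-F^\dagger_k)$. By \eqref{reg}, $|w'|_z\le Cr(z)$. Put
\[
g_k:=\Delta(W-w')_k=\eta_k\Delta F^\dagger_k+\Delta\eta_k\,(f_k-F_{k-1}+F^\dagger_{k-1}).
\]
Then $|g|_z=0$ off $\mathcal R$. On $\mathcal R\setminus\mathcal T$ we have $|g|_z\le C\omega$, and on $\mathcal T$ we have $|g|_z\le Cr$. So $|g|_z\le C\beta(z)r(z)$ for $k>5$, by \eqref{trans}.

Let $\gamma_k=0$ for $k\le5$. For $k>5$ let $\gamma_k$ be the result of applying $[\,\cdot\,]_k$ to the indicator of the set of $\xi$ for which $B(\xi,\theta\ell_k)\times\{k\}$ contains no nodal point. Then $|\gamma|_z=0$ at nodal points. For $k>5$ we have $|1-\gamma|_z=0$ unless there is a nodal point $(y,k)$ with $|y-x|<2\theta\ell$. By Lemmas \ref{side} and \ref{cone}(1), $|(1-\gamma)g|_z$ is summable.

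Consider the clock $D_k=\sum_{i\le k}\tilde\zeta_i$, with $\tilde\zeta$ as in \eqref{zeta}. Let $\chi$ be smooth with $\chi(0)=1$ and $\chi=0$ on $[\e_0,\infty)$. Put
\[
w''_k:=\sum_{i\le k}\chi(D_k-D_i)\,\gamma_ig_i.
\]
An index $i$ contributes at $(x,k)$ only if $(x,i)$ is a non-nodal point of $\mathcal R$ and $D_k(x)-D_i(x)<\e_0$. By Lemma \ref{branch}, these indices satisfy $r(x,i)\le Cr(x,k)$ and $\sum_i\beta(x,i)\le C$. By \eqref{clock} we get $|w''|_z\le Cr(z)$. The same argument at the time $k-1$ gives
\[
|\Delta w''-\gamma g|_z\le C|\tilde\zeta|_z\,r(x,k-1)\le C\sup_{|y-x|<\ell}s(y,k).
\]
Here we used $r(x,k-1)\le C(r+\tau)(y,k)$ and $\zeta(r+\tau)\le s$. So $w=w'+w''$ has the required properties. In particular, $\int|\nabla^mw_K|\le C$ for all $K$.

\textit{Step 3. The summable part.} Let $b_k=\eta_ku_k-qw_k$. Then $|b_k(x)|\le Cr(z)$. By \eqref{rest} and Step 2, $|\Delta b|_z$ is summable. Lemma \ref{weight} provides a summable weight $\sigma\ge|\Delta b|$. Fix $K$, and apply Theorem \ref{lift} to $b$ with $\varrho=r$. If $v$ is the resulting sequence, then $H^K:=w_K+v_K$ satisfies
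\[
\int|\nabla^mH^K|\le C,\qquad|H^K|\le Cr(\cdot,K),\qquad\int|qH^K-\eta_Ku_K|\le C\ell_K^m.
\]

As $K\to\infty$, the functions $r(\cdot,K)$ converge uniformly to $|u|$, and their supports stay in a bounded set. Since $m\ge2$, we have $\tau(\cdot,K)\to0$ uniformly. So $\eta_K\to1$ wherever $u\ne0$. A subsequence of $H^K$ therefore converges in $L_1$ to a function $H\in BV^m$ with
\[
qH=u,\qquad|H|\le C|u|\ \text{ a.e.},\qquad\|H|BV^m\|\le C.
\]
The function $G=F-H$ proves Theorem \ref{approx} for $F\in C_0^\infty$.

A general $F\in BV^m(\R^n;Y)$ is a limit in $L_1$ of $C_0^\infty$-functions whose norms are at most $C\|F|BV^m\|$. A subsequence of the corresponding functions $G$ converges in $L_1^{\rm loc}$ and almost everywhere. Both inequalities pass to the limit. \qed

\subsection{Proof of Theorem \ref{main}}

Let $\mathcal K\subset BV^m$ be the space of functions whose $d$-trace on $S$ is zero. The next lemma holds for every $d\in[0,n]$.

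\begin{Lm}\label{finite}
Let $X$ be the span of $F^1,\dots,F^J\in BV^m$. There is a linear map $P:X\to\mathcal K$, equal to the identity on $X\cap\mathcal K$, such that $\|PF^i\|\le C\|F^i\|$ for every $i$. Here $C=C(m,n)$.
\end{Lm}

\textbf{Proof.} We may assume that $\|F^i\|=1$ for all $i$. Let $\mathcal A$ be the convex set of linear maps $X\to\mathcal K$ that fix $X\cap\mathcal K$. Given $\lambda_i>0$, put $F=(\lambda_iF^i)_{i\le J}$ and $\mathcal N=\{t\in\R^J:t\cdot F\in\mathcal K\}$. Apply Theorem \ref{approx} with $Z=\mathcal N^\perp$, and denote its constant by $C'$.

The function $\dist(F,Z)$ is bounded by a multiple of $\sum|t\cdot F|$, where $t$ runs over a basis of $\mathcal N$. Hence all components of $F-G$ lie in $\mathcal K$. Also $t\cdot G=0$ for $t\in\mathcal N$, and in particular whenever $t\cdot F=0$. So the formula $P(t\cdot F):=t\cdot(F-G)$ defines an element of $\mathcal A$, and
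\begin{equation}\label{average}
\sum\lambda_i\|PF^i\|\le(C'+1)\sum\lambda_i.
\end{equation}

Consider the convex set of $y\in\R^J$ for which some $P\in\mathcal A$ satisfies $\|PF^i\|\le y_i$ for all $i$. Suppose that it misses $\{\max y_i<C'+2\}$. A separating functional then gives numbers $\lambda_i\ge0$, not all zero, with $\sum\lambda_i\|PF^i\|\ge(C'+2)\sum\lambda_i$ on $\mathcal A$. After a slight increase of all $\lambda_i$, this contradicts \eqref{average}. \qed

\smallskip
Now let $d>n-m$. For each finite set $A\subset BV^m$ let $P_A$ be given by Lemma \ref{finite}. Take an ultrafilter on the family of these sets that contains every set $\{A:A\supset A_0\}$. By Lemma \ref{fine}, closed balls of $\mathcal K$ are compact in $L_1^{\rm loc}$. So for every $F\in BV^m$ the limit $PF:=\lim_AP_AF$ exists and lies in $\mathcal K$. The map $P$ is a linear projection of $BV^m$ onto $\mathcal K$, of norm at most $C$. Put
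\[
\Ext f:=F-PF,\qquad\text{where }\Tr|_SF=f.
\]
This does not depend on the choice of $F$. It is a linear right inverse of $\Tr|_S$ of norm at most $1+C$. Theorem \ref{main} is proved. \qed

\section{The limiting dimension}

\textbf{Proof of Theorem \ref{limit}.} (1) Choose a finite $\frac12$-net $\{f^i\}$ in the unit sphere of the given subspace, and extensions $F^i$ of norm at most $2$. With $P$ from Lemma \ref{finite}, the rule $f^i\mapsto F^i-PF^i$ extends to a well-defined linear extension operator. It is bounded by $C$ on the net, so its norm is at most $2C$.

(2) Write $x=(x',x'')\in\R^d\times\R^m$. Let $f\in C_0^\infty(\R^d)$, and let $\chi\in C_0^\infty(\R^m)$ satisfy $\chi(0)=1$. As $t\to0$, the $W^m_1$-norm of $f(x')\chi(x''/t)$ tends to $C\|f|L_1\|$. So a bounded linear extension operator would satisfy $\|\Ext f\|\le C\|f|L_1\|$.

Apply \eqref{decay} with $Z=Y=\R$, so that $\tau=\omega$, and integrate over $S$. Since $d=n-m$, we obtain
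\[
\sum_{k\ge0}\int_S|\Delta F_k|\,d\mathcal H^d\le C\|F|BV^m\|.
\]
This holds for $F\in C_0^\infty$, and by approximation for all $F\in BV^m$. Let $Q=(0,1)^d$, and for $f\in C_0^\infty(Q)$ put $A_kf:=\Delta(\Ext f)_k|_Q$. The map $f\mapsto(A_kf)_k$ extends to a bounded operator from $L_1(Q)$ to $l_1(L_1(Q))$. Each $A_k$ is compact, and $\sum_kA_kf=f$.

Let $f^j\to0$ weakly in $L_1(Q)$. Then $(A_kf^j)_k$ tends to zero weakly, and each of its coordinates tends to zero in norm. By Schur's gliding hump argument it tends to zero in norm. Hence $\|f^j|L_1\|\to0$. This is false for $f^j=\sin jx_1$. \qed

\section{Examples}

\textbf{Example 6.1.} Let $m>n$ and $d=0$. Functions in $BV^m$ are continuous, and the $0$-trace is the pointwise restriction. Theorem \ref{main} gives a linear operator that interpolates at every point of an arbitrary set $S$, with almost the least possible norm. This is the analogue for $p=1$ of the extension theorem in \cite{FIL}. For $m=n\ge2$, Theorem \ref{limit}(1) gives the same for all finite sets.

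\textbf{Example 6.2.} Let $d=n-1$, which is allowed for every $m\ge2$, and let $S$ be the boundary of an arbitrary open set. Then the boundary values of $BV^m(\R^n)$-functions can be extended linearly. For a hyperplane this goes back to Uspenskii \cite{U}. For $m=1$ the corresponding statement for $W^1_1$ fails, by Peetre's theorem \cite{P}.

\textbf{Example 6.3.} Let $d=n$ and let $S$ be measurable. The trace is then the restriction almost everywhere. So the restrictions of $BV^m(\R^n)$ to $S$ extend linearly, without any measure density condition on $S$. This covers arbitrarily sharp cusps and nowhere dense sets of positive measure.

\end{document}
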